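\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\mff}{\mathfrak{f}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The dynamic capillarity limit: a short proof]{A short proof of the vanishing dynamic capillarity limit with discontinuous flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Graf, Kunzinger, Mitrovi\'c and Vujadinovi\'c on the strong $L^1_{loc}$ compactness, as $\eps\to0$, of the solutions to
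\[
\pa_t u_\eps+\ddiv \mff_\eps(x,u_\eps)=\eps\Delta u_\eps+\delta(\eps)\Delta\pa_t u_\eps ,
\]
where $\mff_\eps$ regularizes a non-degenerate flux that may be discontinuous in $x$. Inverting $1-\delta\Delta$ reduces the a priori bounds to one energy inequality. Testing the entropy identity with the gradient of a Newtonian potential then shows that the Young measure is a Dirac mass. No kinetic equation, averaging lemma or H-measure is used. For $C^1$ fluxes of at most linear growth in $u$ we also prove convergence to the entropy solution.
\end{abstract}

\maketitle

\section{Introduction and notation}

To leading order, the saturation of a fluid that displaces another one in a porous medium obeys a scalar conservation law. If the capillary pressure responds to the rate of change of the saturation, as proposed by Hassanizadeh and Gray \cite{HG}, the law acquires a diffusion term and a mixed third order term. When the two are in balance they can select shocks that violate the entropy condition \cite{vDPP}. In a layered medium the flux also jumps from one layer to the next.

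This leads to the Cauchy problem
\begin{equation}\label{cl}
\pa_t u+\ddiv\mff(x,u)=0,\qquad u|_{t=0}=u_0\in L^1(\R^d)\cap L^\infty(\R^d).
\end{equation}
For $\mff=\mff(x,\lambda)$ we write $F=\pa_\lambda\mff$ and $D=\ddiv_x\mff$. As in \cite{GKMV}, we assume:
\begin{itemize}
\item[(C1)] $\mff\in L^1\cap L^p(\R^{d+1})$ and $F\in L^p(\R^{d+1})$ for some $1<p<\infty$;
\item[(C2)] $D$ is a measure with $|D|\le(1+|\lambda|^{1+\beta})^{-1}\mu(dx)\,d\lambda$, where $\beta>0$ and $\mu$ is a finite measure on $\R^d$;
\item[(C3)] $\sup_\lambda|F(\cdot,\lambda)|\in L^1(\R^d)$.
\end{itemize}
The dynamic capillarity approximation of \eqref{cl} is
\begin{equation}\label{vc}
\pa_t u_\eps+\ddiv \mff_\eps(x,u_\eps)=\eps\Delta u_\eps+\delta\Delta\pa_t u_\eps,
\qquad u_\eps|_{t=0}=u_0^\eps,
\end{equation}
with $\mff_\eps=K_\eps\cdot(\mff\star\omega_n)$. The parameters $\delta=\delta(\eps)>0$ and $n=n(\eps)>0$ tend to zero with $\eps$. The mollifier is $\omega_n(x,\lambda)=\omega^{(1)}_n(x)\omega^{(2)}_n(\lambda)$, each factor being a fixed test function of integral one, rescaled to width $n$. The cut-offs $K_\eps\in C_c^\infty(\R^{d+1})$ are uniformly bounded, equal $1$ on $B(0,1/\eps)$, and satisfy $|\nabla_{x,\lambda}K_\eps|\le1$. The data satisfy
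\begin{equation}\label{data}
u_0^\eps\to u_0\ \text{ in }L^p(\R^d),\qquad \|u_0^\eps\|_2+n\|\nabla u_0^\eps\|_2\le C_0 .
\end{equation}
Two relations between the parameters will occur:
\begin{align}
\sqrt\delta\big/\big(\eps\, n^{d+2}\big)&\to0,\label{S1}\\
\sqrt\delta\big/\big(\sqrt\eps\, n^{d/2+2}\big)&\to0.\label{S2}
\end{align}
The first implies the second.

In one dimension, a limit of this kind with discontinuous flux was studied in \cite{CRE}; see \cite{HKM} for a related diffusion--dispersion limit. The multidimensional problem \eqref{vc} was treated by Graf, Kunzinger, Mitrovi\'c and Vujadinovi\'c \cite{GKMV}. They estimate $u_\eps$, $\nabla u_\eps$ and $\nabla\pa_tu_\eps$, derive a kinetic equation, and apply a velocity averaging theorem of Lazar and Mitrovi\'c for rough coefficients (\cite[Theorem 3.3]{GKMV}; see also \cite{LM}). That theorem carries the main difficulty. Later work on stochastic dynamic capillarity \cite{KKM}, on averaging with irregular drift \cite{EKM} and on discontinuous fluxes \cite{Mi} also obtains compactness from microlocal tools: H-measures, H-distributions, or Panov's precompactness theorem \cite{Pan}, which is proved with H-measures.

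We reprove the main result of \cite{GKMV} without these tools. It consists of three statements about convergence in $L^1_{loc}$ (see Theorem \ref{main}):
\begin{itemize}
\item[(i)] $(u_\eps)$ is precompact if $\delta=o(\eps^2)$, \eqref{S1} holds and $\mff$ is non-degenerate;
\item[(ii)] $(u_\eps)$ is precompact if $\delta=O(\eps^2)$, \eqref{S2} holds, $F$ is bounded and $\mff$ is non-degenerate;
\item[(iii)] $u_\eps$ tends to the entropy solution if $\delta=o(\eps^2)$, \eqref{S2} holds and $\mff$ is a $C^1$ flux with
\begin{equation}\label{growth}
|\mff(x,\lambda)|\le C_R(1+|\lambda|)\quad\text{for }|x|\le R,\ \lambda\in\R,\text{ and every }R .
\end{equation}
\end{itemize}

Condition \eqref{growth} needs a comment, because \cite{GKMV} writes only $\mff\in C^1$ in (iii). The estimates available there under \eqref{S2} are derived for bounded $F$ \cite[Remark 3.9]{GKMV}, so we understand that statement as one about $C^1$ fluxes with bounded $F$. All of these satisfy \eqref{growth}. So do all bounded fluxes and hence, by (C1) and (C2), all fluxes when $d=1$. For $d\ge2$ and a $C^1$ flux violating \eqref{growth}, we prove (iii) only under \eqref{S1}, and we do not know whether \eqref{S2} suffices.

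The proof rests on two observations. First, $(1-\delta\Delta)^{-1}$ is an average over distances of order $\sqrt\delta$, so the capillarity error is controlled by $\nabla u_\eps$ alone. This inversion goes back to \cite{BBM} and is used for existence in \cite{GKMV}. The resulting nonlocal diffusion is the one studied in \cite{ST}. Second, non-degeneracy makes the Gram matrix of the components of $(1,F)$ positive definite on every interval $(k,l)$. Solving the Poisson equation with this matrix as coefficient gives, for the Young measure $\nu$ of $(u_\eps)$,
\begin{equation}\label{key}
\nu\big((-\infty,k]\big)\,\nu\big([l,\infty)\big)\le(d+1)\,\nu\big((k,l)\big).
\end{equation}
Only a Dirac mass satisfies this for all $k<l$.

The reduction of Young measures is due to Tartar \cite{Ta}, and the compactness principle behind \eqref{key} is essentially Panov's \cite{Pan}. The same Gram matrix is used for dispersive estimates in \cite{SS}. Our test function is modelled on the one Lions uses for compressible flow \cite{Li}. Its use near a Lebesgue point is a linear counterpart of the Monge--Amp\`ere argument in \cite{DST}. For (iii), which is only outlined in \cite{GKMV}, we carry out the method of Kruzhkov and DiPerna \cite{Kr,DP}, with a truncation as in \cite{BCW}.

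We write $N=d+1$, $y=(t,x)$, $\Pi=(0,\infty)\times\R^d$ and $\Pi_T=(0,T)\times\R^d$, and we set
\[
F_\eps=\pa_\lambda\mff_\eps,\qquad D_\eps=\ddiv_x\mff_\eps,\qquad a=(1,F),\qquad a_\eps=(1,F_\eps).
\]
Without a subscript, $\nabla$, $\ddiv$ and $\Delta$ act in $x$. For matrices, $A:B=\sum A_{ij}B_{ij}$ and $|A|^2=A:A$. Convergence in $L^1_{loc}$ on $\Pi$ means convergence in $L^1$ of every bounded subset. The parameter $\eps$ is always small, and constants $C$ do not depend on it.

Section \ref{sec2} puts \eqref{vc} in nonlocal form and solves it. Section \ref{sec3} contains the estimates and the passage to the limit.

\section{Solvability of the pseudo-parabolic problem \eqref{vc}}\label{sec2}

The operator $G=(1-\delta\Delta)^{-1}=\int_0^\infty e^{-s}e^{s\delta\Delta}\,ds$ is convolution with a probability density, also denoted by $G$, whose second moment is $2d\delta$. Hence
\begin{equation}\label{G}
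\int|z|\,G(z)\,dz\le\sqrt{2d\delta},\qquad \delta\Delta G=G-1 .
\end{equation}
Put $W_\eps=\mff_\eps(x,u_\eps)$. Applying $G$ to \eqref{vc} gives the equivalent equation
\begin{equation}\label{ode}
\pa_tu_\eps+\ddiv GW_\eps=\eps\Delta Gu_\eps=\frac\eps\delta\,(Gu_\eps-u_\eps).
\end{equation}

\begin{lemma}
Problem \eqref{vc} has exactly one solution that lies in $L^2(\Pi_T)$ for all $T$. It belongs to $C^1([0,\infty);H^1(\R^d))$.
\end{lemma}

\begin{proof}
The map $u\mapsto\mff_\eps(\cdot,u)$ is globally Lipschitz on $L^2(\R^d)$, and $G$ and $\ddiv G$ are bounded from $L^2$ to $H^1$. So \eqref{ode} is a Lipschitz ordinary differential equation in $L^2$, and it has a unique global solution. Moreover $\pa_tu_\eps+\frac\eps\delta u_\eps\in C([0,\infty);H^1)$ and $u_0^\eps\in H^1$, which gives the regularity.
\end{proof}

We regard \eqref{ode} as a conservation law with an error term:
\begin{equation}\label{J}
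\pa_tu_\eps+\ddiv W_\eps=\ddiv J_\eps,\qquad J_\eps=\eps G\nabla u_\eps+E_\eps,\qquad E_\eps=W_\eps-GW_\eps .
\end{equation}
Let $\varphi$ be smooth, with $\varphi'$ compactly supported and $\varphi(k)=0$. Multiply \eqref{J} by $\varphi(u_\eps)$. The chain rule in $H^1$ and an integration by parts in $\lambda$ give the entropy identity
\begin{equation}\label{ent}
\ddiv_y\int_k^{u_\eps}\varphi(\lambda)\,a_\eps(x,\lambda)\,d\lambda
+\int_k^{u_\eps}\varphi'(\lambda)\,D_\eps(x,\lambda)\,d\lambda=\varphi(u_\eps)\ddiv J_\eps .
\end{equation}

\section{The vanishing capillarity limit}\label{sec3}

\begin{theorem}\label{main}
Assume {\rm(C1)--(C3)} and \eqref{data}, and let $u_\eps$ solve \eqref{vc}.
\begin{itemize}
\item[(i)] If $\delta=o(\eps^2)$, \eqref{S1} holds and $\mff$ is non-degenerate, then every sequence $\eps\to0$ has a subsequence along which $u_\eps$ converges in $L^1_{loc}$.
\item[(ii)] The same is true if $\delta=O(\eps^2)$, \eqref{S2} holds, $F$ is bounded and $\mff$ is non-degenerate.
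\item[(iii)] Let $\delta=o(\eps^2)$ and $\mff\in C^1(\R^{d+1})$. Assume \eqref{S2} and \eqref{growth}, or else assume \eqref{S1}. Then \eqref{cl} has a unique entropy solution, and $u_\eps$ converges to it in $L^1_{loc}$.
\end{itemize}
\end{theorem}

\begin{definition}
The flux is \emph{non-degenerate} if, for a.e.\ $x$, there are no $\xi\in\R^N\setminus\{0\}$ and no interval $(k,l)$, $k<l$, such that $\xi\cdot a(x,\lambda)=0$ for a.e.\ $\lambda\in(k,l)$.
\end{definition}

This is the condition of \cite{Pan}. It is implied by the one in \cite{GKMV}, which forbids vanishing on any set of positive measure. The additional integrability of $F$ and the bound on $\nabla^2u_0^\eps$ assumed in \cite{GKMV} will not be needed.

Besides the existence of Young measures, our tool is the Calder\'on--Zygmund inequality. The following form is \cite[Lemma 4.1 and Theorem 9.9]{GT} after the substitution $y=Pz$.

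\begin{theorem}\label{CZ}
Let $M$ be a symmetric positive definite $N\times N$ matrix, let $P=M^{1/2}$, and let $\mathcal N$ be the Newtonian kernel of the operator $M:\nabla_y^2$. If $w$ is bounded and compactly supported, then $\phi=\mathcal N\star w$ is $C^1$, $\nabla_y\phi=\nabla_y\mathcal N\star w$ with $\nabla_y\mathcal N\in L^1_{loc}(\R^N)$, and for $1<q<\infty$
\[
M:\nabla_y^2\phi=w,\qquad \|P\,\nabla_y^2\phi\,P\|_2=\|w\|_2,\qquad \|\nabla_y^2\phi\|_q\le C_{M,q}\|w\|_q .
\]
\end{theorem}

We begin with bounds for the flux. Since $|\mff(x,\lambda)|\le\int|\mff(x,s)|\,ds+\sup_s|F(x,s)|$, the function $\Gamma=\sup_\lambda(|\mff|+|F|)$ lies in $L^1(\R^d)$. With $\Gamma_\eps=\Gamma\star(|\omega_n^{(1)}|+n|\nabla\omega_n^{(1)}|)$ we have
\begin{equation}\label{Gamma}
|\mff_\eps|+|F_\eps|+n|\nabla\mff_\eps|\le C\Gamma_\eps(x),\qquad
\|\Gamma_\eps\|_2\le Cn^{-d/2},\qquad \|\Gamma_\eps\|_\infty\le Cn^{-d}.
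\end{equation}
The families $(\Gamma_\eps)$ and $(G\Gamma_\eps)$ are equi-integrable, being convolutions of one integrable function with kernels bounded in $L^1$. Also $D_\eps=K_\eps(D\star\omega_n)+\nabla K_\eps\cdot(\mff\star\omega_n)$, so (C1) and (C2) give
\begin{equation}\label{D}
\|D_\eps\|_{L^1(\R^{d+1})}\le C .
\end{equation}

\begin{lemma}\label{est}
Fix $T,R>0$ and let $A_\eps=\{y\in\Pi_T:|x|\le R,\ |u_\eps(y)|\le R\}$. In each case of Theorem \ref{main},
\begin{gather}
\sup_{t\le T}\|u_\eps(t)\|_2^2+\eps\|\nabla u_\eps\|^2_{L^2(\Pi_T)}\le C,\label{energy}\\
\|E_\eps\|_{L^2(A_\eps)}+\|J_\eps\|_{L^2(A_\eps)}\le C\sqrt\eps .\label{E}
\end{gather}
In case {\rm(iii)}, moreover, $\|E_\eps\|_{L^2(A_\eps)}=o(\sqrt\eps)$.
\end{lemma}

\begin{proof}
Pairing \eqref{vc} with $u_\eps$ and using \eqref{D}, we find
\[
\frac12\frac d{dt}\big(\|u_\eps\|_2^2+\delta\|\nabla u_\eps\|_2^2\big)+\eps\|\nabla u_\eps\|_2^2
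=\int W_\eps\cdot\nabla u_\eps\,dx=-\int\!\!\int_0^{u_\eps}\!D_\eps\,d\lambda\,dx\le C .
\]
Condition \eqref{S2} holds in every case, so $\delta\le n^2$. Now \eqref{data} gives \eqref{energy}.

Let $L_\eps$ be the least constant such that
\[
|\mff_\eps(x,\lambda')-\mff_\eps(x,\lambda)|\le L_\eps|\lambda'-\lambda|
\qquad\text{for }|x|\le R,\ |\lambda|\le R,\ \lambda'\in\R .
\]
For $(t,x)\in A_\eps$ we change first the second argument of $\mff_\eps$ and then the first:
\[
|W_\eps(t,x)-W_\eps(t,x-z)|\le L_\eps|u_\eps(t,x)-u_\eps(t,x-z)|+\frac{C|z|}n\int_0^1\Gamma_\eps(x-sz)\,ds .
\]
By \eqref{energy} and \eqref{Gamma}, the right side has norm at most $C|z|(L_\eps\eps^{-1/2}+n^{-d/2-1})$ in $L^2(\Pi_T)$. Averaging against $G(z)\,dz$ and using \eqref{G}, we obtain
\[
\frac{\|E_\eps\|_{L^2(A_\eps)}}{\sqrt\eps}\le C\,\frac{\sqrt\delta\,L_\eps}\eps+C\,\frac{\sqrt\delta}{\sqrt\eps\,n^{d/2+1}} .
\]
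The last term tends to zero by \eqref{S2}. Since $\|\eps G\nabla u_\eps\|_{L^2(\Pi_T)}\le C\sqrt\eps$, it remains to estimate $\sqrt\delta L_\eps/\eps$.

Under \eqref{S1} this quantity tends to zero, because $L_\eps\le Cn^{-d}$. It also tends to zero in case (iii) under \eqref{growth}, because then $L_\eps\le C$: use the local bound on $F$ if $|\lambda'|\le R+1$, and \eqref{growth} otherwise.

In case (ii), only the cut-off needs attention. For $|x|,|\lambda|\le R$ we have $K_\eps(x,\lambda)=1$, and $K_\eps(x,\lambda')\ne1$ forces $|\lambda'-\lambda|\ge1/(2\eps)$. Hence $L_\eps\le C+C\eps\|\mff\star\omega_n\|_\infty$. From $|\mff(x,\lambda)|^2\le2\|F\|_\infty\int|\mff(x,s)|\,ds$ we get $\sup_\lambda|\mff|\in L^2(\R^d)$, so $\|\mff\star\omega_n\|_\infty\le Cn^{-d/2}$. Thus $\sqrt\delta L_\eps/\eps\le C\sqrt\delta/\eps+C\sqrt\delta\,n^{-d/2}\le C$.
\end{proof}

By \eqref{energy}, the set $\{y\in\Pi_T:|u_\eps|>R\}$ has measure at most $C_T/R^2$. So, for a family $(g_\eps)$ that is equi-integrable on bounded sets,
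\begin{equation}\label{vitali}
\|g_\eps\|_{L^1(A_\eps)}\to0\ \text{ for all }T,R\quad\Longrightarrow\quad g_\eps\to0\ \text{ in }L^1_{loc}.
\end{equation}
Since $|E_\eps|\le C(\Gamma_\eps+G\Gamma_\eps)$, it follows that $E_\eps\to0$ and $J_\eps\to0$ in $L^1_{loc}$.

The bound \eqref{energy} also allows us to apply the fundamental theorem on Young measures \cite[Section 3]{Mu}. Any sequence $\eps\to0$ has a subsequence, fixed from now on, for which there are probability measures $\nu_y$ on $\R$, measurable in $y$, with the following property. If $H$ is a Carath\'eodory function and $H(y,u_\eps(y))$ is equi-integrable on a bounded set, then it converges to $\langle\nu_y,H(y,\cdot)\rangle$ weakly in $L^1$ of that set. If $\nu_y$ is the Dirac mass at $u(y)$ for a.e.\ $y$, then the choice $H=|\lambda-u(y)|$ shows that $u_\eps\to u$ in $L^1_{loc}$.

The next lemma is all that (i) and (ii) require from the equation.

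\begin{lemma}\label{test}
Let $\varphi\in L^\infty(\R)$ vanish outside a bounded interval $I=(k,l)$. Let the functions $\psi_\eps$ be supported in a fixed compact set $S\subset\Pi$, tend to zero uniformly, and be bounded in $W^{1,q}$ for each $q<\infty$. Then
\[
\int\nabla_y\psi_\eps\cdot\int_k^{u_\eps}\varphi(\lambda)\,a(x,\lambda)\,d\lambda\,dy\to0 .
\]
\end{lemma}

\begin{proof}
By H\"older's inequality the integral is at most $\|\nabla_y\psi_\eps\|_{p'}\|\varphi\|_{p'}\|a\|_{L^p(S\times I)}$ in modulus, where $p'=p/(p-1)$. We may therefore assume $\varphi\in C_c^\infty(I)$. We may also replace $a$ by $a_\eps$, which tends to $a$ in $L^p(S\times I)$. By \eqref{ent}, the integral then equals
\[
\int\Big(\varphi(u_\eps)J_\eps\cdot\nabla\psi_\eps+\psi_\eps\,\varphi'(u_\eps)J_\eps\cdot\nabla u_\eps
+\psi_\eps\int_k^{u_\eps}\varphi'D_\eps\,d\lambda\Big)dy .
\]
For large $T$ and $R$ the first two terms vanish outside $A_\eps$. Lemma \ref{est} and \eqref{D} bound the whole expression by $C\sqrt\eps\,\|\nabla\psi_\eps\|_2+C\|\psi_\eps\|_\infty$.
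\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(i)} and {\rm(ii)}]
Fix $I=(k,l)$ and a continuous $\eta:\R\to[0,1]$ with $\eta=0$ on $(-\infty,k]$ and $\eta=1$ on $[l,\infty)$. Let $\bar\eta(y)$ and $V(y)$ be the mean and the variance of $\eta$ with respect to $\nu_y$. We claim that
\begin{equation}\label{var}
V(y)\le N\,\nu_y(I)\qquad\text{for a.e. }y .
\end{equation}

Almost every $y_0=(t_0,x_0)\in\Pi$ has the following properties. It is a Lebesgue point of $V$ and of $\nu_y(I)$. The function $a(x_0,\cdot)$ is bounded and non-degenerate. Finally, by Lebesgue's theorem for $L^p(I)$-valued functions,
\begin{equation}\label{leb}
\lim_{r\to0}r^{-N}\int_{B(y_0,r)}e^p\,dy=0,\qquad\text{where } e(y)=\|a(x,\cdot)-a(x_0,\cdot)\|_{L^p(I)} .
\end{equation}
Fix such a point and put
\[
b=a(x_0,\cdot)\one_I,\qquad Q(v)=\int_k^vb\otimes b\,d\lambda,\qquad M=Q(l).
\]
Since $\xi\cdot M\xi=\int_I(\xi\cdot b)^2d\lambda$, the matrix $M$ is positive definite. Let $P=M^{1/2}$ and
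\[
Z(v)=\eta(v)\,\mathrm{Id}-P^{-1}Q(v)P^{-1}.
\]
This continuous function vanishes outside $I$. Because $0\le Q\le M$, its values are symmetric matrices with eigenvalues in $[-1,1]$. Therefore
\begin{equation}\label{Z}
|Z|^2\le N\one_I .
\end{equation}

Let $\chi\in C_c^\infty(\Pi)$ and $w_\eps=\chi\,(\eta(u_\eps)-\bar\eta)$. Then $|w_\eps|\le|\chi|$, $w_\eps\to0$ weakly-$*$ in $L^\infty$, and
\[
\lim\|w_\eps\|_2^2=\lim\int\chi\,\eta(u_\eps)\,w_\eps\,dy=\int\chi^2V\,dy .
\]
Let $\phi_\eps=\mathcal N\star w_\eps$ as in Theorem \ref{CZ}. The functions $\nabla_y\mathcal N(y-\cdot)$ with $y\in\supp\chi$ form a compact subset of $L^1(\supp\chi)$, so $\nabla_y\phi_\eps\to0$ uniformly on $\supp\chi$. Thus Lemma \ref{test} applies to $\varphi=b_j$ and $\psi_\eps=\chi\,\pa_{y_j}\phi_\eps$, and the terms containing $\nabla_y\chi$ tend to zero. Summing over $j$ gives
\[
\int\chi\,\nabla_y^2\phi_\eps:\int_k^{u_\eps}b(\lambda)\otimes a(x,\lambda)\,d\lambda\,dy\to0 .
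\]
The inner integral differs from $Q(u_\eps)$ by at most $\|b\|_{p'}\,e(y)$, and $\|\nabla_y^2\phi_\eps\|_{p'}\le C_{M,p'}\|\chi\|_{p'}$. Hence, with $C_1$ independent of $\chi$,
\begin{equation}\label{frozen}
\limsup\Big|\int\chi\,Q(u_\eps):\nabla_y^2\phi_\eps\,dy\Big|\le C_1\|\chi\|_{p'}\|\chi e\|_p .
\end{equation}

Since $w_\eps=M:\nabla_y^2\phi_\eps$, the definition of $Z$ gives
\[
\eta(u_\eps)\,w_\eps=Z(u_\eps):(P\,\nabla_y^2\phi_\eps\,P)+Q(u_\eps):\nabla_y^2\phi_\eps .
\]
Multiply by $\chi$ and integrate. The first term on the right contributes at most $\|\chi Z(u_\eps)\|_2\|w_\eps\|_2$. Letting $\eps\to0$ and using \eqref{Z} and \eqref{frozen}, we get
\[
\int\chi^2V\,dy\le\Big(N\int\chi^2\nu_y(I)\,dy\Big)^{1/2}\Big(\int\chi^2V\,dy\Big)^{1/2}+C_1\|\chi\|_{p'}\|\chi e\|_p .
\]
Now take $\chi=r^{-N/2}\chi_1((y-y_0)/r)$, where $\chi_1\in C_c^\infty(B(0,1))$ and $\|\chi_1\|_2=1$. The last term is at most $C(r^{-N}\int_{B(y_0,r)}e^p)^{1/p}$, which tends to zero with $r$ by \eqref{leb}. In the limit, $V(y_0)\le(N\nu_{y_0}(I)V(y_0))^{1/2}$. This proves \eqref{var}.

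We have
\[
V(y)=\frac12\iint(\eta(\lambda)-\eta(\lambda'))^2\,d\nu_y(\lambda)\,d\nu_y(\lambda')
\ge\nu_y\big((-\infty,k]\big)\,\nu_y\big([l,\infty)\big).
\]
So, for a.e.\ $y$, the measure $\nu_y$ satisfies \eqref{key} for all rational $k<l$. If it were not a Dirac mass, there would be a point $c$ that is not an atom and has positive mass on both sides. Letting $k\uparrow c$ and $l\downarrow c$ would contradict \eqref{key}. Hence $\nu_y$ is a Dirac mass a.e., and $u_\eps$ converges in $L^1_{loc}$.
\end{proof}

We turn to (iii), so from now on $\mff\in C^1$. Put
\[
\Phi(x,\lambda,k)=\sgn(\lambda-k)\,\big(\mff(x,\lambda)-\mff(x,k)\big),\qquad\text{so that }|\Phi|\le2\Gamma .
\]
Consider a measurable family of probability measures $(\nu_y)_{y\in\Pi}$ whose first absolute moment is integrable on bounded sets. Extend it to $t\le0$ as the Dirac mass at $u_0(x)$. We call $\nu$ a \emph{measure-valued entropy solution} if
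\begin{equation}\label{mv}
m_k(\psi):=\int_{\R^N}\Big\langle\nu_y,\ |\lambda-k|\,\pa_t\psi
+\one_{t>0}\big(\Phi\cdot\nabla\psi-\sgn(\lambda-k)D(x,k)\psi\big)\Big\rangle dy\ge0
\end{equation}
for all $k\in\R$ and $0\le\psi\in C_c^\infty(\R^N)$. Each $m_k$ is then a nonnegative Radon measure. The half-space $t<0$ contributes $\int|u_0-k|\psi(0,x)\,dx$. So, when $\nu_y$ is the Dirac mass at $u(y)$, condition \eqref{mv} says that $u$ is a Kruzhkov \emph{entropy solution} of \eqref{cl}.

\begin{lemma}\label{ismv}
In case {\rm(iii)}, the Young measure of $(u_\eps)$ satisfies \eqref{mv}.
\end{lemma}

\begin{proof}
Let $s$ be smooth, odd, nondecreasing and equal to $\sgn$ outside $[-1,1]$. Put $\varphi(\lambda)=s(j(\lambda-k))$ and $\eta(v)=\int_k^v\varphi\,d\lambda$. Since $\eta$ is convex and $G$ is an average, $\varphi(u_\eps)(Gu_\eps-u_\eps)\le G\eta(u_\eps)-\eta(u_\eps)$. By \eqref{G}, therefore,
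\[
\varphi(u_\eps)\ddiv J_\eps\le\eps\Delta G\eta(u_\eps)+\ddiv\big(\varphi(u_\eps)E_\eps\big)-\varphi'(u_\eps)\nabla u_\eps\cdot E_\eps .
\]
Integrated against $\psi$ over $\Pi$, the right side tends to zero, by Lemma \ref{est} and because $E_\eps\to0$ in $L^1_{loc}$.

On the left of \eqref{ent}, the function $\int_k^v\varphi F_\eps\,d\lambda=\varphi(v)\mff_\eps(x,v)-\int_k^v\varphi'\mff_\eps\,d\lambda$ is bounded by $C\Gamma_\eps(x)$, and $\int_k^v\varphi'D_\eps\,d\lambda$ is bounded for bounded $x$. Since $\mff_\eps\to\mff$ in $C^1$ on compact sets, \eqref{vitali} lets us replace $F_\eps$ and $D_\eps$ by $F$ and $D$. Using \eqref{data} for the initial term, we obtain in the limit
\[
\int_\Pi\Big\langle\nu_y,\ \eta\,\pa_t\psi+\nabla\psi\cdot\int_k^\lambda\varphi F-\psi\int_k^\lambda\varphi'D\Big\rangle dy
+\int\eta(u_0)\psi(0,x)\,dx\ge0 .
\]
As $j\to\infty$ this becomes \eqref{mv}, by dominated convergence.
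\end{proof}

\begin{lemma}\label{uniq}
If $\nu$ and $\tilde\nu$ satisfy \eqref{mv}, then $\nu_y$ and $\tilde\nu_y$ are the same Dirac mass for a.e.\ $y$.
\end{lemma}

\begin{proof}
We first truncate. Let $R>\|u_0\|_\infty$ and $T_R\lambda=\max(-R,\min(\lambda,R))$. Let $\nu^R$ be the image of $\nu$ under $T_R$, and let $m_k^R$ be the functional \eqref{mv} formed with $\nu^R$. For $|k|\le R$ we have, omitting $x$,
\begin{align*}
|T_R\lambda-k|&=|\lambda-k|-\tfrac12\big(|\lambda-R|+|\lambda+R|\big)+R,\\
\Phi(T_R\lambda,k)&=\Phi(\lambda,k)-\tfrac12\big(\Phi(\lambda,R)+\Phi(\lambda,-R)\big)+\tfrac12\big(\mff(R)-\mff(-R)\big).
\end{align*}
Also $\sgn(T_R\lambda-k)=\sgn(\lambda-k)$ unless $k=\pm R$. Consequently, for $|k|\le R$,
\begin{equation}\label{trunc}
m_k^R\ge-\sigma,\qquad \sigma:=\tfrac12(m_R+m_{-R})+2\big(|D(x,R)|+|D(x,-R)|\big)\one_{t>0}\,dy .
\end{equation}
The same holds for $\tilde\nu$, with a measure $\tilde\sigma$.

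Fix $T$ and put $\chi=\theta(t)\zeta(x/R)$. Here $\theta$ and $\zeta$ are nonnegative test functions, $\theta'\le0$ on $(0,\infty)$, $\theta'=-1$ on $(0,T)$, and $\zeta(0)=1$. The function $\frac12(|\lambda-R|+|\lambda+R|)-R=(|\lambda|-R)^+$ is nonnegative and vanishes at $\lambda=u_0(x)$. So the terms with $\pa_t\chi$ make a nonpositive contribution to $\sigma(\chi)$. For the other terms we use $|\Phi|\le2\Gamma$ and $\|D(\cdot,\pm R)\|_1\le\mu(\R^d)/R$; the latter follows from (C2) and the continuity of $D$. We find
\begin{equation}\label{sigma}
\sigma(\chi)+\tilde\sigma(\chi)\le C/R,\qquad\text{with $C$ independent of $R$.}
\end{equation}

Next we double the variables, with $R$ fixed. Let $\rho_h(t,x)=h^{-d-2}\rho(t/h^2,x/h)$ for a standard mollifier $\rho$, and put $\psi=\chi(y)\rho_h(y-y')$, where $y'=(t',x')$. Test \eqref{trunc} with $\psi(\cdot,y')$ and integrate against $d\tilde\nu^R_{y'}(k)\,dy'$. Do the same with the roles of $(\nu,y,\lambda)$ and $(\tilde\nu,y',k)$ exchanged, and add. Replacing $\one_{t'>0}$ by $\one_{t>0}$ costs $O(h)$, since they differ only for $|t|\le h^2$ and $\|\nabla\rho_h\|_1\le C/h$. As $h\to0$, we get from \eqref{sigma}
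\begin{equation}\label{double}
\begin{split}
\iint\Big\langle\nu_y^R\otimes\tilde\nu_{y'}^R,\ \big(|\lambda-k|\,\pa_t\chi+\one_{t>0}\Phi(x,\lambda,k)\cdot\nabla\chi\big)\rho_h
&+\one_{t>0}\,\chi\,\mathcal C_h\Big\rangle dy\,dy'\\
&\ge-C/R-o(1).
\end{split}
\end{equation}
Here $\rho_h$ is evaluated at $y-y'$, and
\[
\mathcal C_h=\big(\Phi(x,\lambda,k)-\Phi(x',\lambda,k)\big)\cdot\nabla\rho_h+\sgn(\lambda-k)\big(D(x',\lambda)-D(x,k)\big)\rho_h .
\]
The derivatives $\pa_{x_j}\Phi_i$ are continuous in $(x,\lambda,k)$, and these variables range over a compact set. With $z=x-x'$, Taylor's formula gives, uniformly,
\[
\mathcal C_h=\sum_{i,j}\pa_{x_j}\Phi_i(x,\lambda,k)\,\pa_{z_i}(z_j\rho_h)+o(1)\big(\rho_h+h|\nabla\rho_h|\big).
\]

Thus, up to $o(1)$ and the factor $\one_{t>0}$, each term in \eqref{double} is a continuous function of $(y,\lambda,k)$ times a kernel in $y-y'$ that is bounded in $L^1$ and has shrinking support. In such a term we may replace $\tilde\nu^R_{y'}$ by $\tilde\nu^R_y$ with error $o(1)$. Indeed, for polynomials in $k$ this is the continuity of translations in $L^1_{loc}$, and the general case follows by uniform approximation. After the replacement we integrate in $y'$. The kernels $\pa_{z_i}(z_j\rho_h)$ have integral zero, so $\mathcal C_h$ drops out. Since $\nu_y=\tilde\nu_y$ is a Dirac mass for $t<0$, and the term with $\nabla\chi$ is at most $C\|\Gamma\|_1/R$, we arrive at
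\[
\int_{\Pi_T}\zeta(x/R)\,\big\langle\nu_y\otimes\tilde\nu_y,|T_R\lambda-T_Rk|\big\rangle\,dy\le C/R .
\]
Let $R\to\infty$. By Fatou's lemma, $\langle\nu_y\otimes\tilde\nu_y,|\lambda-k|\rangle=0$ for a.e.\ $y$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(iii)}]
By Lemma \ref{ismv}, and Lemma \ref{uniq} with $\tilde\nu=\nu$, every sequence $\eps\to0$ has a subsequence along which $u_\eps$ converges in $L^1_{loc}$ to an entropy solution. By Lemma \ref{uniq} there is only one such solution. Hence the whole family converges to it.
\end{proof}

\begin{remark}
In cases (i) and (ii), every limit $u$ is a weak solution of \eqref{cl}. Indeed, $\mff_\eps\to\mff$ and $F_\eps\to F$ in $L^1_{loc}(\R^{d+1})$, so $\sup_{|\lambda|\le R}|\mff_\eps-\mff|\to0$ in $L^1_{loc}(\R^d)$ for every $R$. By \eqref{vitali} and the bound $|\mff|\le\Gamma$, it follows that $W_\eps\to\mff(x,u)$ in $L^1_{loc}$. Since $J_\eps\to0$ in $L^1_{loc}$ and $u_0^\eps\to u_0$, we can pass to the limit in the weak form of \eqref{J}.
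\end{remark}

\end{document}
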